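# One lemma for the error bounds of quantum zero-sum games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Vlatakis-Gkaragkounis and Xiong proved that in every quantum zero-sum game the duality gap bounds a power of the distance to equilibrium. The power is one if some equilibrium has full rank, and two gradient methods then converge linearly. We derive both error bounds from one short lemma of linear algebra, without using semialgebraic geometry or any earlier error bound. We also prove both convergence theorems directly. Finally, we show that the full-rank hypothesis is necessary for a linear bound, which answers a question of theirs.

## 1. Statements

Let $\mathcal H_m$ be the real space of Hermitian $m\times m$ matrices, with $\langle A,B\rangle=\operatorname{tr}(AB)$ and the Frobenius norm. Let $\mathcal D_m=\{\alpha\succeq0:\operatorname{tr}\alpha=1\}$.

A *quantum zero-sum game* is given by a real-linear map $\Xi:\mathcal H_n\to\mathcal H_m$, with adjoint $\Xi^\dagger$. Alice chooses $\alpha\in\mathcal D_m$ to minimize $\langle\alpha,\Xi\beta\rangle$, and Bob chooses $\beta\in\mathcal D_n$ to maximize it. The set $\mathcal Z=\mathcal D_m\times\mathcal D_n$ has diameter at most $2$, and its points have norm at most $\sqrt2$.

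The operator $F(\alpha,\beta)=(\Xi\beta,-\Xi^\dagger\alpha)$ is skew-adjoint, and $\|F\|$ denotes its operator norm. The *duality gap* of $z=(\alpha,\beta)$ is

$$
G(z)=\lambda_{\max}(\Xi^\dagger\alpha)-\lambda_{\min}(\Xi\beta)=\max_{w\in\mathcal Z}\langle z,Fw\rangle=\max_{w\in\mathcal Z}\langle Fz,z-w\rangle. \tag{1}
$$

By the minimax theorem, $G\ge0$ on $\mathcal Z$, and its zero set is the nonempty set of equilibria $\mathcal Z^*=\mathcal A^*\times\mathcal B^*$. Here $\mathcal A^*$ and $\mathcal B^*$ are the compact convex sets of optimal strategies. Write $d(z)=\operatorname{dist}(z,\mathcal Z^*)$, and let $\Pi$ be the Euclidean projection onto $\mathcal Z$.

The main result of [1] consists of the following two theorems.

**Theorem 1 (error bounds).**

(a) For every game there are an integer $q\ge1$ and a constant $K>0$ such that $d(z)^q\le K\,G(z)$ for all $z\in\mathcal Z$. One may take $q=2^{m+n-1}$.

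(b) If some equilibrium $(\bar\alpha,\bar\beta)$ has $\bar\alpha\succ0$ and $\bar\beta\succ0$, one may take $q=1$.

The "saddle-point metric subregularity" stated in [1] follows at once from (1) and the diameter bound. For $z\notin\mathcal Z^*$,

$$
\sup_{w\in\mathcal Z\setminus\{z\}}\frac{\langle Fz,z-w\rangle}{\|z-w\|}\ \ge\ \frac{G(z)}2\ \ge\ \frac{d(z)^q}{2K}.
$$

**Theorem 2 (linear convergence).** Suppose $d\le KG$ on $\mathcal Z$, as in Theorem 1(b).

(a) Let $F$ be $L$-Lipschitz on $\mathcal Z$, and let $0<\eta\le1/(3L)$. Optimistic gradient descent–ascent (OGDA),

$$
z_{t+1}=\Pi(x_t-\eta Fz_t),\qquad x_{t+1}=\Pi(x_t-\eta Fz_{t+1}),\qquad x_0=z_0\in\mathcal Z,
$$

satisfies $d(z_t)^2\le3(1-\mu)^t\,d(z_0)^2$, where $\mu=(3+8K/\eta)^{-2}$.

(b) Iterative smoothing (defined in §4.2), with reduction factor $\gamma>1$ and initial gap $\varepsilon_0>\varepsilon$, reaches gap at most $\varepsilon$ within

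$$
\big\lceil\sqrt8\,\gamma K\|F\|\big\rceil\cdot\big\lceil\log_\gamma(\varepsilon_0/\varepsilon)\big\rceil
$$

iterations.

By (1), $G\le\sqrt2\,\|F\|\,d$ and $\varepsilon_0\le2\|F\|$. So both methods find an $\varepsilon$-equilibrium in $O(\log(1/\varepsilon))$ iterations.

We also prove a converse, which the proofs of Theorems 1 and 2 do not use.

**Theorem 3.** If $d\le KG$ on $\mathcal Z$ for some $K>0$, then some equilibrium has both states positive definite.

## 2. Previous proofs and what is new

**The proof in [1].** Theorem 1 is proved there in five claims, with unrelated arguments for its two parts. Part (a) rests on the Tarski–Seidenberg theorem and the semialgebraic Łojasiewicz inequality, and no exponent is given. Part (b) describes the optimal sets by affine equations, bounds the residuals of these equations, and repairs positivity by mixing. Theorem 2 is then deduced from convergence theorems of Wei, Lee, Zhang and Luo [7], for $\eta\le1/(8L)$, and of Lan, Lu and Monteiro [10].

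**The route through Sturm's theorem.** The optimal sets are defined by linear matrix inequalities, so part (a) also follows from Sturm's error bound [3]. This is the most elementary earlier route that I know. The proofs by Lourenço [5] and by Nishijima, Li and Lourenço [6] have four stages:

1. Construct a chain of faces by facial reduction [4].
2. Estimate a residual function for each link of the chain.
3. Compose these estimates along the chain.
4. Apply a Lipschitz error bound on the last face.

This gives the exponent $2^s$, where $s\le m+n-1$ is the singularity degree. It does not directly give part (b), because the system defining $\mathcal A^*$ is never strictly feasible, so $s\ge1$.

**What is new.**

- Both parts of Theorem 1 follow from one lemma. The lemma keeps track only of vectors that a certain matrix nearly annihilates. It makes one orthogonal projection and one separation, which replace the four stages above. It also makes the affine description of the optimal sets unnecessary.
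- OGDA is analysed directly from the gap bound, by using one projection inequality twice. The argument allows steps up to $1/(3L)$.
- Theorem 3 answers the question "Is a full-rank equilibrium necessary for a linear bound?" from the last section of [1]. Individual games without a linear bound were given in [2].

**What is borrowed.** The separation step is the theorem of the alternative behind facial reduction [4], and the loss of one square root per step is Sturm's idea [3]. The trace estimate against $\bar\beta$ and the standard repair by a positive definite element both appear in [1]. The OGDA potential is of the kind used in [7], following Tseng's error-bound method [8]. Section 4.2 is Nesterov's argument [9] with the restarts of Gilpin, Peña and Sandholm [11]. It is included so that no convergence theorem has to be quoted.

Our exponent is not claimed to be optimal for each game. The separate results of [1] on entropic methods are not treated here.

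## 3. Proof of Theorem 1

Subtracting the value of the game from the payoff changes neither $G$ nor $\mathcal Z^*$. It amounts to replacing $\Xi\beta$ by $\Xi\beta-\mathrm{val}\cdot(\operatorname{tr}\beta)I$. So assume that the value is $0$. Then

$$
g(\alpha)=\lambda_{\max}(\Xi^\dagger\alpha)
$$

is nonnegative on $\mathcal D_m$ and has zero set $\mathcal A^*$. Bob is the minimizer in the game $-\Xi^\dagger$, and $G$ is the sum of $g$ and his corresponding function. It therefore suffices to prove

$$
\operatorname{dist}(\alpha,\mathcal A^*)=O\big(g(\alpha)^{1/q}\big).
$$

In this section every $O(\cdot)$ holds **uniformly over all $\alpha\in\mathcal D_m$**.

For $\rho\in\mathcal H_m$, define an operator on $\mathbb C^m\oplus\mathbb C^n$ by

$$
X(\rho)=\begin{pmatrix}\rho&0\\0&-\Xi^\dagger\rho\end{pmatrix}.
$$

Then $X(\alpha)\succeq-g(\alpha)I$ for $\alpha\in\mathcal D_m$. If $X(\rho)\succeq0$, then $\rho=(\operatorname{tr}\rho)\,\alpha^*$ for some $\alpha^*\in\mathcal A^*$, and $\|\rho-\alpha^*\|\le|\operatorname{tr}\rho-1|=|\operatorname{tr}(\rho-\alpha)|$. Hence

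$$
X(\rho)\succeq0\quad\Longrightarrow\quad\operatorname{dist}(\alpha,\mathcal A^*)\le(1+\sqrt m)\,\|\alpha-\rho\|. \tag{2}
$$

**Lemma.** Let $\delta=g(\alpha)^\theta$ with $0<\theta\le1$. Let $W\subseteq\mathbb C^m\oplus\mathbb C^n$ be a fixed subspace such that $X(\alpha)w=O(\delta)$ for each $w\in W$. Then at least one of the following holds:

(i) $\operatorname{dist}(\alpha,\mathcal A^*)=O(\delta)$;

(ii) $X(\alpha)y=O(\sqrt\delta)$ for some fixed unit vector $y\perp W$.

*Proof.* Since $g$ is bounded, $g=O(\delta)$ and $\delta=O(\sqrt\delta)$. Let $\rho$ be the orthogonal projection of $\alpha$ onto

$$
E=\{\sigma\in\mathcal H_m:\ X(\sigma)W=0\}.
$$

A linear map is bounded below on the orthogonal complement of its kernel, so $\alpha-\rho=O(\delta)$. Hence there is a constant $c$ such that

$$
P:=X(\rho)+c\delta I\succeq0 .
$$

Regard $X(E)$ as a space of Hermitian operators on $W^\perp$. If some $\sigma\in E$ has $X(\sigma)\succeq I$ on $W^\perp$, then $X(\rho+c\delta\sigma)\succeq0$, and (2) gives (i).

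Otherwise the subspace $X(E)$ misses the open cone of positive definite operators on $W^\perp$. By separation, some nonzero $Y\succeq0$ on $W^\perp$ is orthogonal to $X(E)$. Extend $Y$ by zero on $W$, and scale it so that $Yy=y$ for a unit vector $y$. Then $y\perp W$ and $yy^\dagger\preceq Y$. Since $P$ is bounded,

$$
\|Py\|^2\le\|P\|\;y^\dagger Py\le\|P\|\,\langle Y,P\rangle=\|P\|\,c\delta\operatorname{tr}Y=O(\delta).
$$

As $X(\alpha)=P+O(\delta)$, this gives (ii). ∎

**Proof of (a).** Start with $W=0$ and $\theta=1$. As long as (i) fails, adjoin the vector $y$ from (ii) to $W$ and halve $\theta$. This preserves the hypothesis of the lemma. At any $\alpha^*\in\mathcal A^*$ we have $\delta=0$, so $W$ stays in the kernel of the nonzero matrix $X(\alpha^*)$. Thus (i) holds after at most $m+n-1$ halvings. ∎

**Proof of (b).** The matrix $Q=g(\alpha)I-\Xi^\dagger\alpha$ is positive semidefinite. Since $\bar\beta$ is optimal,

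$$
\lambda_{\min}(\bar\beta)\operatorname{tr}Q\le\langle\bar\beta,Q\rangle=g(\alpha)-\langle\alpha,\Xi\bar\beta\rangle\le g(\alpha).
$$

So $\Xi^\dagger\alpha=O(g(\alpha))$, and the lemma applies with $W=0\oplus\mathbb C^n$ and $\theta=1$. Alternative (ii), evaluated at $\alpha=\bar\alpha$, would give a unit vector in the kernel of $\bar\alpha\succ0$. So (i) holds. ∎

## 4. Proof of Theorem 2

In this section $F$ is the operator of the original game, whatever its value.

### 4.1 OGDA

We use the projection inequality $\langle u-\Pi u,w-\Pi u\rangle\le0$ for $w\in\mathcal Z$. Write one step as $(x,z)\mapsto(x',z')$, and put

$$
a=\|x-z'\|,\qquad b=\|x-z\|,\qquad s=a+b,\qquad V=d(x)^2+\tfrac12b^2 .
$$

Define $b'$ and $V'$ in the same way from $(x',z')$. The vector $e=\eta(Fz'-Fz)$ has norm at most $s/3$. The projection defining $z'$ gives

$$
\eta\langle Fz',z'-w\rangle\le\langle x-z'+e,\;z'-w\rangle\qquad(w\in\mathcal Z). \tag{3}
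$$

First maximize over $w$ in (3). This gives $\eta G(z')\le2(a+s/3)\le8s/3$, so the error bound yields

$$
\sqrt V\le d(x)+b\le d(z')+s\le(3+8K/\eta)\,\frac s3. \tag{4}
$$

Next let $z^*$ be the equilibrium nearest to $x$. By skew-adjointness and (1), $\langle Fz',z^*-z'\rangle\le G(z^*)=0$. Use the projection defining $x'$, then this inequality, then (3) with $w=x'$:

$$
\begin{aligned}
\|x'-z^*\|^2&\le d(x)^2-\|x-x'\|^2+2\eta\langle Fz',z^*-x'\rangle\\
&\le d(x)^2-\|x-x'\|^2+2\langle x-z'+e,\;z'-x'\rangle\\
&=d(x)^2-a^2-b'^2+2\langle e,z'-x'\rangle .
\end{aligned}
$$

The last term is at most $2\|e\|^2+\frac12b'^2$. By Cauchy–Schwarz, $a^2+\frac12b^2\ge s^2/3$. Together with (4), these give

$$
V'\le V-\big(a^2+\tfrac12b^2\big)+\tfrac29s^2\le V-\tfrac19s^2\le(1-\mu)V.
$$

Finally, $d(z)^2\le(d(x)+b)^2\le3V$, and the initial value of $V$ is $d(z_0)^2$. ∎

### 4.2 Iterative smoothing

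We first recall Algorithm 1 of [1]. Let $\tilde z=(I/m,I/n)$, $h(w)=\frac12\|w-\tilde z\|^2$ and $D_h=\max_{\mathcal Z}h\le1$. The method starts at $\tilde z$, with $\varepsilon_0=G(\tilde z)$. Stage $i\ge1$ has target $\xi=\varepsilon_0\gamma^{-i}$. It starts from the previous output $u$, which satisfies $G(u)\le\gamma\xi$, and works with

$$
f(z)=\max_{w\in\mathcal Z}\{\langle z,Fw\rangle-\nu h(w)\},\qquad\nu=\frac{\xi}{2D_h}.
$$

This function is convex, and $f\le G\le f+\xi/2$. The unique maximizer is $\Pi(\tilde z-Fz/\nu)$, so $\nabla f(z)=F\,\Pi(\tilde z-Fz/\nu)$. Thus $\nabla f$ is Lipschitz with constant $M=\|F\|^2/\nu\le2\|F\|^2/\xi$.

The stage sets $y_0=p_0=u$ and $\psi_0(w)=\frac M2\|w-u\|^2$. With $\tau_k=2/(k+2)$, it iterates

$$
\begin{aligned}
x_k&=\tau_kp_k+(1-\tau_k)y_k, &\qquad \ell_k(w)&=f(x_k)+\langle\nabla f(x_k),w-x_k\rangle,\\
\psi_{k+1}&=\psi_k+\tfrac{k+1}2\ell_k, & p_{k+1}&=\arg\min_{\mathcal Z}\psi_{k+1},\\
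y_{k+1}&=\arg\min_{w\in\mathcal Z}\big\{\ell_k(w)+\tfrac M2\|w-x_k\|^2\big\},
\end{aligned}
$$

and returns the first $y_k$ with $k\ge1$ and $G(y_k)\le\xi$.

*Proof of Theorem 2(b).* Put $A_k=k(k+1)/4$. We show by induction that $A_kf(y_k)\le\min_{\mathcal Z}\psi_k$, which is trivial for $k=0$.

For $w\in\mathcal Z$ let $w'=\tau_kw+(1-\tau_k)y_k$, so that $w'-x_k=\tau_k(w-p_k)$. Strong convexity of $\psi_k$, the induction hypothesis, $\ell_k\le f$ and $A_{k+1}\tau_k^2\le1$ give

$$
\begin{aligned}
\psi_{k+1}(w)&\ge A_k\ell_k(y_k)+\tfrac M2\|w-p_k\|^2+\tfrac{k+1}2\ell_k(w)\\
&\ge A_{k+1}\big(\ell_k(w')+\tfrac M2\|w'-x_k\|^2\big)\ \ge\ A_{k+1}f(y_{k+1}).
\end{aligned}
$$

The last step uses the definition of $y_{k+1}$ and the Lipschitz bound on $\nabla f$. This completes the induction.

At the equilibrium $z^*$ nearest to $u$ we have $\ell_j(z^*)\le f(z^*)\le0$ for all $j$, so $\psi_k(z^*)\le\frac M2d(u)^2$. The error bound gives $d(u)\le K\gamma\xi$. Hence

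$$
G(y_k)\le\frac\xi2+\frac{2M\,d(u)^2}{k^2}\le\frac\xi2+\frac{4\gamma^2K^2\|F\|^2}{k^2}\,\xi .
$$

So each stage ends within $\lceil\sqrt8\,\gamma K\|F\|\rceil$ steps, and $\lceil\log_\gamma(\varepsilon_0/\varepsilon)\rceil$ stages suffice. ∎

## 5. Proof of Theorem 3

Normalize the value to $0$ as in §3. Taking Bob's strategy to be optimal in $d\le KG$ gives $\operatorname{dist}(\alpha,\mathcal A^*)\le Kg(\alpha)$. The corresponding bound holds for Bob.

Let $S\subseteq\mathbb C^m$ and $T\subseteq\mathbb C^n$ be the spans of the ranges of the matrices in $\mathcal A^*$ and $\mathcal B^*$, respectively. If $\beta\in\mathcal B^*$, then $\Xi\beta$ is positive semidefinite and orthogonal to $\mathcal A^*$, so it vanishes on $S$. By linearity,

$$
(\Xi\beta)S=0\qquad\text{for all }\beta\in\operatorname{span}\mathcal B^*. \tag{5}
$$

**Claim.** For every $H\in\mathcal H_m$ orthogonal to $\mathcal A^*$, there is $\beta\in\mathcal H_n$ with range in $T$ such that $\Xi\beta$ agrees with $H$ on $S$.

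To prove this, scale $H$ so that $\|H\|\le1/K$. For all $\alpha\in\mathcal D_m$,

$$
\pm\langle\alpha,H\rangle\le\|H\|\operatorname{dist}(\alpha,\mathcal A^*)\le g(\alpha)=\max_{\beta\in\mathcal D_n}\langle\alpha,\Xi\beta\rangle .
$$

By the minimax theorem, there are $\beta_\pm\in\mathcal D_n$ with $\Xi\beta_\pm\mp H\succeq0$. Their mean $\beta_0$ has $\Xi\beta_0\succeq0$, so $\beta_0\in\mathcal B^*$. Moreover,

$$
0\preceq\beta_+\preceq2\beta_0,\qquad0\preceq\Xi\beta_+-H\preceq2\,\Xi\beta_0 .
$$

Thus $\beta_+$ has range in $T$, and by (5) the matrix $\Xi\beta_+-H$ vanishes on $S$. This proves the claim.

By symmetry, for every $H'\in\mathcal H_n$ orthogonal to $\mathcal B^*$, there is $\alpha\in\mathcal H_m$ with range in $S$ such that $\Xi^\dagger\alpha$ agrees with $H'$ on $T$.

Suppose $S\ne\mathbb C^m$. Choose unit vectors $u\in S$ and $v\perp S$, and let $H=uv^\dagger+vu^\dagger$. Then $H$ is orthogonal to every Hermitian matrix with range in $S$. Take $\beta$ from the claim. For any $H'\perp\mathcal B^*$, with its corresponding $\alpha$,

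$$
\langle H',\beta\rangle=\langle\Xi^\dagger\alpha,\beta\rangle=\langle\alpha,\Xi\beta\rangle=\langle\alpha,H\rangle=0 .
$$

Hence $\beta\in\operatorname{span}\mathcal B^*$, and (5) gives $0=(\Xi\beta)u=Hu=v$, a contradiction.

So $S=\mathbb C^m$, and the average of finitely many suitably chosen members of $\mathcal A^*$ is positive definite. The same argument applies to Bob. ∎

## References

1. Y. Su, E.-V. Vlatakis-Gkaragkounis, P. Xiong. *Breaking $1/\varepsilon$ barrier in quantum zero-sum games: generalizing metric subregularity for spectraplexes.* arXiv:2509.21570, corrected version with the full-rank hypothesis.
2. Y. Su, E.-V. Vlatakis-Gkaragkounis, P. Xiong. *Average- and last-iterate lower bounds for optimistic matrix mirror-prox in quantum zero-sum games.* arXiv:2609.38835.
3. J. F. Sturm. *Error bounds for linear matrix inequalities.* SIAM J. Optim. 10 (2000), 1228–1248.
4. J. M. Borwein, H. Wolkowicz. *Regularizing the abstract convex program.* J. Math. Anal. Appl. 83 (1981), 495–530.
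5. B. F. Lourenço. *Amenable cones: error bounds without constraint qualifications.* Math. Program. 186 (2021); arXiv:1712.06221.
6. M. Nishijima, G. Li, B. F. Lourenço. *Radial-type error bounds for semidefinite feasibility problems without strict feasibility: qualitative estimates and asymptotic tightness.* arXiv:2608.09013.
7. C.-Y. Wei, C.-W. Lee, M. Zhang, H. Luo. *Linear last-iterate convergence in constrained saddle-point optimization.* ICLR 2021; arXiv:2006.09517.
8. P. Tseng. *On linear convergence of iterative methods for the variational inequality problem.* J. Comput. Appl. Math. 60 (1995), 237–252.
9. Yu. Nesterov. *Smooth minimization of non-smooth functions.* Math. Program. 103 (2005), 127–152.
10. G. Lan, Z. Lu, R. D. C. Monteiro. *Primal-dual first-order methods with $O(1/\epsilon)$ iteration-complexity for cone programming.* Math. Program. 126 (2011), 1–29.
11. A. Gilpin, J. Peña, T. Sandholm. *First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games.* Math. Program. 133 (2012), 279–298.
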